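\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\RR{{\mathbb R}}
\def\F{\mathscr F}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\na{\nabla}
\def\pa{\partial}
\def\Om{\Omega}
\def\dist{\mathrm{dist}}
\def\dv{\mathrm{div}}

\title{Almost everywhere regularity of the contact line\\ of a sliding drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasi-static motion of a drop of fixed volume on a two-dimensional, inclined and heterogeneous plane. For an initial drop of any shape, we prove that the discrete gradient flow converges along subsequences, for all time, and that the limiting contact line is rectifiable and satisfies the contact angle law pointwise almost everywhere. At almost every point, either the contact line is smooth in a neighborhood, or the contact angle vanishes and the line recedes. The limit coincides with the classical solution as long as the latter exists. On a horizontal support the results hold in every dimension.
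\end{abstract}

\section{Introduction}
\subsection{The quasi-static model}
Let $u(x,t)$, $x\in\RR^n$, be the height of a thin drop above a plane tilted by an angle $\alpha$ in the direction $x_1$. The physical dimension is $n=2$. We write $\omega=\kappa\cos\alpha\ge0$ and $\gamma=\kappa\sin\alpha\ge0$, where $\kappa$ is the capillary constant. When the free surface relaxes much faster than the contact line moves, the height solves
\begin{equation}\label{eq:pde}
-\Delta u+\omega u=\lambda(t)+\gamma x_1\quad\mbox{in }\{u>0\},\qquad \int u\,dx=V_0 .
\end{equation}
The outward normal velocity $V$ of the contact line is related to the adhesion coefficient $\beta(x)$ by
\begin{equation}\label{eq:law}
\min\Big\{-V+\frac12|\na u|^2-\beta\,,\ |\na u|\Big\}=0 .
\end{equation}
This law was introduced by Kim and Mellet \cite{KM}. It allows the rear of the drop to recede faster than $\beta$ where the contact angle $|\na u|$ vanishes. They derived it formally from a gradient flow, solved the problem for $n=1$, and left the higher dimensional case open. There, drops can merge, split and form corners, and the dependence of $\lambda$ on the solution destroys the comparison principle.

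\subsection{Earlier work in higher dimension}
For $\alpha=0$, Grunewald and Kim \cite{GK} introduced a minimizing movement scheme and proved barrier properties for it, which persist in a modified sense in the limit. Global viscosity solutions were obtained under geometric conditions which keep the drop star-shaped \cite{GlK,FK}. Classical solutions exist for short time and near special states \cite{EG,GW}. For the exterior Bernoulli problem, which has no volume constraint, see \cite{CL}. To our knowledge, no regularity result was available for the contact line of a general drop after its first singularity. Nor was it known that $V$ and $|\na u|$ can then be defined so that \eqref{eq:law} holds.

Much more is known for the Hele-Shaw law $V=|\na u|$. Its fronts only advance, and integration in time turns it into an obstacle problem. Neither property holds for \eqref{eq:law}. We nevertheless use two ideas from that theory. The first is the Hopf--Lax inequality for the pressure, due to Collins, Jacobs and Kim \cite{CJK} and proved by comparison by Collins, Kim and Munoz \cite{CKM}. The second is that flat fronts are regular \cite{ChJK}. Our proof of this follows the method of De Silva \cite{DS}, in the time dependent form of Chang-Lara and Guillen \cite{CG} and De Silva, Forcillo and Savin \cite{DFS}. Our main theorem is also a dynamic counterpart of the results of Weiss \cite{W} and Kriventsov and Weiss \cite{KW} on the reduced boundary of non-minimizing equilibria.

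\subsection{The discrete gradient flow}
For a bounded open set $U$, let
$$\F(v)=\int\frac12|\na v|^2+\frac\omega2v^2-\gamma x_1v\,dx,\qquad
\mathcal A(U)=\Big\{v\in H^1_0(U)\,;\ v\ge0,\ \int v=V_0\Big\},$$
and let $u_U$ be the minimizer of $\F$ in $\mathcal A(U)$. Fix a time step $h$ and set $t_j=jh$. Given the support $\Om^{j-1}$, we denote by $d_{j-1}$ its signed distance function (negative inside) and we define
$$q_j=\Big(\beta+\frac{d_{j-1}}h\Big)_+,\qquad U_j=\{d_{j-1}<1\}.$$
We then choose any
\begin{equation}\label{eq:scheme}
u_j\in\mathop{\rm argmin}_{v\in\mathcal A(U_j)}\Big\{\F(v)+\int_{\{v>0\}}q_j\Big\},\qquad \Om^j=\{u_j>0\},
\end{equation}
and call $\lambda_j$ its Lagrange multiplier. This amounts to minimizing $\F(u_U)+\int_U\beta+\frac1h\int_{U\triangle\Om^{j-1}}|d_{j-1}|$ over sets $U$ and discarding the part of $U$ that the liquid does not occupy. It is thus the scheme of \cite{GK} and \cite[Section 1.3]{KM}, with no perimeter regularization. The set $U_j$ prevents the whole drop from jumping far downhill in one step. For small $h$ the drop does not touch $\pa U_j$. We set $u_h(\cdot,t)=u_j$ and $\lambda_h(t)=\lambda_j$ for $t\in(t_{j-1},t_j]$.

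\section{Main results and outline of the paper}
We assume throughout that $n=2$, or that $n\ge3$ and $\gamma=0$. The function $\beta$ is Lipschitz, with $0<\beta_0\le\beta\le\beta_1$. The initial support $\Om^0$ is a bounded Lipschitz open set, not necessarily connected, in which $u_0=u_{\Om^0}$ is positive. We write $S_t$ for the time slices of a set $S$ and $Q_r(x,t)=B_r(x)\times(t-r,t+r)$.

\begin{definition}\label{def:flow}
Consider a sequence $h\to0$ along which $\lambda_h\to\lambda$ pointwise, $u_h$ converges a.e., and the closures of the sets $\{u_h>0\}$ converge to a closed set $W\subset\RR^n\times[0,\infty)$ in the sense of Kuratowski. Let
$$u(z)=\liminf_{h\to0,\ z'\to z}u_h(z'),\qquad \bar u(z)=\limsup_{h\to0,\ z'\to z}u_h(z'),\qquad \Om=\{u>0\}.$$
We call $(u,W,\lambda)$ a flat flow, and $W$ its wet set. The contact line $\Gamma$ is the set of points of $W\cap\{t>0\}$ at which $W$ does not have Lebesgue density one.
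\end{definition}

The set $\Om$ is open and contained in $W$. Our first result concerns existence.

\begin{theorem}\label{thm:ex}
Every sequence $h\to0$ has a subsequence which defines a flat flow. For every flat flow and every $T<\infty$:
\begin{itemize}
\item[(i)] $W\cap\{t<T\}$ is bounded and has finite perimeter, and $\chi_{\{u_h>0\}}\to\chi_W$ in $L^1(\RR^n\times(0,T))$.
\item[(ii)] $\lambda\in BV(0,T)$. At every continuity point $t$ of $\lambda$, we have $u_h(t)\to u(t)$ in $H^1$ and $u(t)=u_{\Om_t}$, and \eqref{eq:pde} holds.
\item[(iii)] Outside a null set of times, $\F(u(t))+\int_{W_t}\beta$ is nonincreasing, and $u(t)\to u_0$, $\chi_{W_t}\to\chi_{\Om^0}$ in $L^1$ as $t\to0$.
\item[(iv)] The law \eqref{eq:law} holds everywhere in the barrier sense of Lemma \ref{lem:barrier}.
\end{itemize}
\end{theorem}

We say that a point of $\Gamma$ is \emph{regular} if, in a space-time neighborhood and after a rotation in $x$,
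$$W=\{x_n\ge g(x',t)\},\qquad \Om=\{x_n>g(x',t)\},$$
where $g$ is Lipschitz, $g(\cdot,t)$ and $u(\cdot,t)|_{\Om_t}$ are bounded in $C^{1,1/2}$ uniformly for a.e. $t$, $\pa_nu\ge c>0$, and
\begin{equation}\label{eq:graph}
-\frac{\pa_tg}{\sqrt{1+|\na g|^2}}=\frac12|\na u|^2-\beta\qquad\mbox{a.e. on the graph.}
\end{equation}
The following is the main result of the paper.

\begin{theorem}\label{thm:reg}
Let $(u,W,\lambda)$ be a flat flow. Then $\int_0^T\HH^{n-1}(\Gamma_t)\,dt<\infty$ for all $T$. For a.e. $t_0$ and $\HH^{n-1}$-a.e. $x_0\in\Gamma_{t_0}$ there exist a unit vector $e$, a velocity $V$ and a contact angle $\theta\ge0$ such that, with $z_0=(x_0,t_0)$ and as $r\to0$,
\begin{equation}\label{eq:blowup}
\frac{W-z_0}r\to\{x\cdot e+Vt\ge0\},\qquad \frac{u(z_0+r\,\cdot)}r\to\theta\,(x\cdot e+Vt)_+ ,
\end{equation}
locally in Hausdorff distance and locally uniformly, respectively. Moreover, one of the following holds:
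\begin{itemize}
\item[(a)] $\theta>0$, $V=\frac12\theta^2-\beta(x_0)$, and $z_0$ is a regular point;
\item[(b)] $\theta=0$ and $V\le-\beta(x_0)$.
\end{itemize}
In the sense of measures,
\begin{equation}\label{eq:BV}
\pa_t\chi_W\le\Big(\frac12\theta^2-\beta\Big)\,\HH^{n-1}|_{\Gamma_t}\,dt ,
\end{equation}
with equality on the regular set. If $\beta\in C^\infty$, then near a regular point $g$ is $C^\infty$ in $x'$, and all its spatial derivatives are Lipschitz in $t$.
\end{theorem}

Thus \eqref{eq:law} holds pointwise a.e. on $\Gamma$, and almost every point with $V>-\beta$ is regular. Nothing is assumed about the topology of the drop or the convergence of perimeters.

The main tool is the following Harnack inequality, which holds across the contact line.

\begin{proposition}\label{prop:H}
For every $T$ there is a constant $C$ such that $\Theta(t)=C(Ct-\lambda(t))$ is increasing on $(0,T)$ and, for all $x,y\in\RR^n$ and $0<s<t<T$,
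\begin{equation}\label{eq:H}
u(y,t)\ge\bar u(x,s)-C\frac{|x-y|^{3/2}}{(t-s)^{1/2}}-\big(\Theta(t+)-\Theta(s-)\big).
\end{equation}
\end{proposition}

Formally, $u_t$ solves a linear elliptic equation with boundary values $V|\na u|\ge\frac14|\na u|^3-C$. The right-hand side is convex in $\na u$, so the inequality propagates to the interior, and \eqref{eq:H} is its integrated form. It will turn flatness in measure, which holds a.e. for a set of finite perimeter, into uniform flatness.

Finally, flat flows agree with classical solutions.

\begin{theorem}\label{thm:ws}
Let $(\tilde u,\tilde\Om_t,\tilde\lambda)$ be a smooth solution of \eqref{eq:pde}--\eqref{eq:law} on $[0,T]$, with $\tilde\Om_0=\Om^0$ and $|\na\tilde u|>0$ on $\pa\tilde\Om_t$. Then the Hausdorff distance between $\pa\Om^j$ and $\pa\tilde\Om_{t_j}$ is at most $Ch$ for $t_j\le T$, and every flat flow coincides with $\tilde u$ on $(0,T)$.
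\end{theorem}

We do not prove uniqueness after the first singularity. We also do not prove that the zeros of $u$ at which $W$ has density one form a negligible set, for instance that $|W\setminus\Om|=0$. At such points we only have the barrier inequalities. Zeros of this kind already appear in limits of classical equilibria \cite[Section 3.1]{KW}. Theorem \ref{thm:reg} holds whether or not they are present.

\medskip
Section \ref{sec:prel} studies one step of the scheme. Section \ref{sec:bound} shows that the drop stays bounded; the restriction on $(n,\gamma)$ is used only there. Proposition \ref{prop:H} and Theorem \ref{thm:ex} are proved in Section \ref{sec:ex}, Theorem \ref{thm:reg} in Sections \ref{sec:flat} and \ref{sec:reg}, and Theorem \ref{thm:ws} in Section \ref{sec:ws}.

\section{Preliminaries: one step of the scheme}\label{sec:prel}
In this section we assume that $\Om^i\subset B_{R-1}$ for $i<j$ and that $h\le h_0(R)$ is small. We often drop the index $j$. The function $q$ is $2/h$-Lipschitz. We set
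$$\vartheta=\sqrt{2q},\quad p=\lambda+\gamma x_1-\omega u,\quad E_j=\F(u_j)+\int_{\Om^j}\beta,\quad D_j=\frac1h\int_{\Om^j\triangle\Om^{j-1}}|q_j-\beta| .$$
A minimizer of \eqref{eq:scheme} exists by the direct method. Since $q_j-\beta$ is negative in $\Om^{j-1}$ and nonnegative outside, comparison with $u_{j-1}$ gives
\begin{equation}\label{eq:energy}
E_j+hD_j\le E_{j-1}.
\end{equation}
The multiplier is given by
\begin{equation}\label{eq:lambda}
\lambda V_0=\int|\na u|^2+\omega u^2-\gamma x_1u=2\F(u)+\gamma\int x_1u .
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
There is $\Lambda=\Lambda(R)$ such that $\|u\|_{H^1}$, $u$, $|\lambda|$ and $|p|$ are at most $\Lambda$ in $B_R$. The function $u$ is continuous in $U_j$, and
\begin{equation}\label{eq:EL}
-\Delta u\le\Lambda\ \mbox{ in }\RR^n,\qquad -\Delta u=p\ \mbox{ in }\Om^j,\qquad -\Delta u\ge p\ \mbox{ in }\{d_{j-1}<-\beta_1h\}.
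\end{equation}
Let $O$ be open and $\psi\in C^2(O)$.
\begin{itemize}
\item[(a)] Assume that $\{\psi>u\}\Subset O\cap U_j$, that $\Delta\psi>\Lambda$ on this set, and that $\frac12|\na\psi|^2\ge q$ on $\{u=0<\psi\}$. Then $\psi\le u$ in $O$.
\item[(b)] Assume that $\{u>\psi_+\}\Subset O$, that $\Delta\psi<-\Lambda$ on $\{u>\psi>0\}$, and that $\frac12|\na\psi|^2+u(\Delta\psi+\Lambda)<q$ on $\{\psi\le0<u\}$. Then $u\le\psi_+$ in $O$.
\end{itemize}
\end{lemma}

In the next two lemmas, $c$ and $C$ depend only on $n$.

\begin{lemma}\label{lem:point}
\begin{itemize}
\item[(i)] If $\sup_{B_{2r}(x)}u+\Lambda r^2\le cr\inf_{B_r(x)}\vartheta$, then $u=0$ in $B_r(x)$.
\item[(ii)] If $r\le1$, $\rho\in[r,2r]$ and $d_{j-1}(x)\ge\rho+C\Lambda^2h/r^2$, then $d_j(x)\ge\rho$. In particular $\Om^j\subset\{d_{j-1}\le C(\Lambda^2h)^{1/3}\}\Subset U_j$.
\item[(iii)] Let $x\in\pa\Om^j$ and $\phi\in C^2$, with $\phi(x)=0$ and $\na\phi(x)\ne0$. If $\phi\le u$ near $x$, then $|\na\phi(x)|\le\vartheta(x)$. If $u\le\phi_+$ near $x$, then $|\na\phi(x)|\ge\vartheta(x)$.
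\item[(iv)] Let $x\in\Om^j$, let $x^*$ be a nearest point of $\pa\Om^j$, and let $r=|x-x^*|$. Then $u(x)/r+|\na u(x)|\le C(\vartheta(x^*)+\Lambda r)$.
\end{itemize}
\end{lemma}

Whenever we use Lemma \ref{lem:comp} (a) in later sections, $|\na\psi|$ is bounded independently of $h$. The inclusion in $U_j$ then follows from (ii) and from $q\le\frac12|\na\psi|^2$.

Let $\eta_\delta$ vanish on $[0,\delta]$ and satisfy $\eta_\delta''=\delta^{-1}\chi_{(\delta,2\delta)}$. Then
\begin{equation}\label{eq:sigma}
\sigma_j:=\Delta u+p\chi_{\Om^j}=\lim_{\delta\to0}\eta_\delta''(u)|\na u|^2
\end{equation}
is a nonnegative measure on $\pa\Om^j$, of mass $\int_{\Om^j}p\le\Lambda|B_R|$.

\begin{lemma}\label{lem:meas}
Let $\Sigma=\pa\Om^j\cap\{q\ge\beta_0/4\}$. If $x\in\Sigma$ and $r\le hq(x)/40$, then
\begin{equation}\label{eq:dens}
\sup_{B_r(x)}u\ge cr\vartheta(x),\qquad|\Om^j\cap B_r(x)|\ge cr^n,\qquad c\le\frac{\sigma_j(B_r(x))}{r^{n-1}\vartheta(x)}\le C .
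\end{equation}
Moreover,
\begin{equation}\label{eq:diss}
\int_{\{q\ge4\beta_1\}}\vartheta^3\,d\sigma_j\le CD_j .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:vol}
For $M\ge M_0:=\beta_0/8$, let $\Om^j_M=\{d_j\le Mh\}$. Then, with constants which may also depend on $\beta_0$ and $R$,
\begin{gather}
\chi_{\Om^j_M\setminus\Om^{j-1}_M}(x)\le\frac{|q-\beta|}M\chi_{\Om^j\setminus\Om^{j-1}}(x)+Ch^{1-n}\sigma_j\big(B_{(M+\beta_0)h}(x)\big),\label{eq:gain}\\
|\Om^j_M\setminus\Om^j|\le C_Mh(1+D_j).\label{eq:mink}
\end{gather}
\end{lemma}

We now prove these lemmas. The first three are versions of estimates of Alt and Caffarelli \cite{AC}.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $J(v)=\frac12\int|\na v|^2+\int_{\{v>0\}}q$ and $J_\omega(v)=J(v)+\frac\omega2\int v^2$. Comparison with $u_{j-1}$ gives $J_\omega(u)\le E_0+\gamma RV_0$. Let $0\le v\in H^1_0(U_j)$. We claim that
$$J_\omega(u)\le J_\omega(v)+C_R\|u-v\|_{L^1}.$$
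This is trivial unless $J_\omega(v)\le J_\omega(u)$ and $\|u-v\|_{L^1}\le V_0/2$, and in that case it follows by testing \eqref{eq:scheme} with $V_0v/\int v$. The choice $v=(u-s\phi)_+$, with $0\le\phi\in C_c^\infty(\RR^n)$ and $s\downarrow0$, gives $-\Delta u\le C_R$. Hence $u$ is bounded. Truncating $v$ at $\sup u$, we obtain
\begin{equation}\label{eq:AM}
J(u)\le J(v)+\Lambda\|u-v\|_{L^1}.
\end{equation}
If $v$ is the harmonic replacement of $u$ in a ball $B_r\subset U_j$, then $\int_{B_r}|\na(u-v)|^2\le C_hr^n$, so $u$ is locally H\"older continuous by Morrey's iteration. The rest of \eqref{eq:EL} follows from normalized variations $u+s\phi$, since $q=0$ on $\{d_{j-1}<-\beta_1h\}$.

(a) Let $\phi=(\psi-u)_+$. Since $\na\phi=\na\psi$ a.e. on $\{u=0<\psi\}$,
$$J(u)-J(u+\phi)=\int_{\{\phi>0\}}\frac12|\na\phi|^2-q\chi_{\{u=0\}}-\na\psi\cdot\na\phi\ \ge\int\phi\,\Delta\psi .$$
This contradicts \eqref{eq:AM} unless $\phi=0$.

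(b) Let $\phi=(u-\psi_+)_+$. The integrand of $J(u)-J(u-\phi)$ is at least $\na\psi\cdot\na\phi$ on $\{u>\psi>0\}$. On $\{\psi\le0<u\}$ it equals $\frac12|\na\phi|^2+q\ge\na\psi\cdot\na\phi+q-\frac12|\na\psi|^2$. In both cases it exceeds $\na\psi\cdot\na\phi+\phi(\Delta\psi+\Lambda)$, whose integral is $\Lambda\int\phi$. Again $\phi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
(i) Fix $\Psi\in C^2(\bar B_2)$ with $\{\Psi\le0\}=\bar B_1$, $\Delta\Psi<-1$ outside $B_1$, and $\Psi>1$ on $\pa B_2$. Apply Lemma \ref{lem:comp} (b) to $m\Psi((\cdot-x)/r)$, with $m=\sup_{B_{2r}(x)}u+\Lambda r^2$.

(ii) This follows from (i), because $q\ge C\Lambda^2/r^2$ on $B_\rho(x)$.

(iii) If the first assertion fails, apply Lemma \ref{lem:comp} (a) in $B_r(x)$ to $(1-\eta)\phi+K\phi^2-|\cdot-x|^2+\delta$, choosing successively $\eta$ small, $K$ large, $r$ small and $0<\delta<r^2$. This gives $u(x)\ge\delta$, a contradiction. If the second fails, apply (b) to $(1+\eta)\phi-K\phi^2+|\cdot-x|^2-\delta$ to get $u=0$ near $x$.

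(iv) If $u(x)\ge C\Lambda r^2$, Harnack's inequality and the maximum principle show that $\phi=c\,u(x)(r^n|\cdot-x|^{-n}-1)$ lies below $u$ outside $B_{r/2}(x)$. Then (iii) at $x^*$ bounds $u(x)$. The gradient bound follows from interior estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:meas}]
On $B_{10r}(x)$ we have $|q-q(x)|\le q(x)/2$. Also $\Lambda r\le C\Lambda\sqrt h\,\vartheta(x)$ is negligible, since $q\le\beta_1+1/h$. Lemma \ref{lem:point} (i) gives the first inequality in \eqref{eq:dens}, and (iv) gives $|\na u|\le C\vartheta(x)$ in $B_{2r}(x)$. The volume bound and the upper bound on $\sigma_j$ follow. The mean of $u$ on $\pa B_r(x)$ is at least $cr\vartheta(x)$, because $-\Delta u\le\Lambda$. Its mean on $\pa B_{\eta r}(x)$ is at most $C\eta r\vartheta(x)$. The difference of the two means is at most $C_\eta r^{2-n}(\sigma_j(B_r(x))+\Lambda r^n)$, which for small $\eta$ gives the lower bound.

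If $q(x)\ge4\beta_1$ and $r=hq(x)/40$, then $q-\beta\ge q(x)/4$ on $B_r(x)$, and this ball does not meet $\Om^{j-1}$. Hence
$$\int_{B_r(x)}\vartheta^3d\sigma_j\le Cr^{n-1}q(x)^2\le\frac Ch\int_{B_{r/5}(x)\cap\Om^j}(q-\beta),$$
and \eqref{eq:diss} follows from Vitali's covering lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vol}]
By \eqref{eq:dens}, the last term of \eqref{eq:gain} is at least $1$ when $\dist(x,\Sigma)\le Mh$. Its integral is at most $C_Mh$. For $x\notin\Om^j$, let $x^*$ be a nearest point of $\pa\Om^j$.

Let $x\in\Om^j_M\setminus\Om^{j-1}_M$. If $x\in\Om^j$, we use $q(x)-\beta(x)>M$. Otherwise $d_{j-1}(x^*)>0$, so $x^*\in\Sigma$. This proves \eqref{eq:gain}.

Let $x\in\Om^j_{M_0}\setminus\Om^j$. If $q(x)\le\beta_0/2$, then $x\in\Om^{j-1}\setminus\Om^j$ and $|q-\beta|(x)\ge\beta_0/2$. Otherwise $x^*\in\Sigma$. This proves \eqref{eq:mink} for $M=M_0$. Every point of $\Om^j_M\setminus\Om^j_{M_0}$ lies within $Mh$ of a ball of radius $M_0h/2$ contained in $\Om^j_{M_0}\setminus\Om^j$, so the general case follows by Fubini's theorem.
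\end{proof}

\section{The drop does not escape to infinity}\label{sec:bound}
When $\gamma>0$ the energy is unbounded below, and the pressure grows in the downhill direction. We have to exclude that a part of the drop accelerates to infinity in finite time.

\begin{proposition}\label{prop:bound}
For every $T$ there is $R$ such that $\Om^j\subset B_{R-1}$ for $t_j\le T$ and all small $h$.
\end{proposition}

\begin{proof}
We argue by induction on $j$. It suffices to bound $\Om^j$ by a constant independent of $R$, assuming that Section \ref{sec:prel} applies up to step $j$. In this proof, constants do not depend on $R$.

\emph{Step 1: speed of the convex hull.} Let $X_j=\sup_{\Om^j}x_1$ and $F=\lambda_j+\gamma X_j$. By \eqref{eq:energy} and \eqref{eq:lambda}, $0<F\le C(1+\gamma X_j^+)$. Since $-\Delta u\le F$ in $\RR^n$, the mean value inequality gives $\sup u\le CF^{n/(n+2)}$.

Let $e$ be a unit vector and $s_j=\sup_{\Om^j}x\cdot e$. If $u\le m$ on the plane $x\cdot e=s_j-\sqrt{2m/F}$, then
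\begin{equation}\label{eq:slab}
s_j-s_{j-1}\le hFm .
\end{equation}
Indeed, with $\xi=s_j-x\cdot e$, the maximum principle gives $u\le\sqrt{2Fm}\,\xi-F\xi^2/2$ for $0\le\xi\le\sqrt{2m/F}$. At a point of $\pa\Om^j\cap\{\xi=0\}$, Lemma \ref{lem:point} (iii) then gives $(s_j-s_{j-1})/h\le q\le Fm$.

Taking $m=\sup u$, we see that it is enough to bound $F$. This is done if $\gamma=0$. From now on $n=2$, $\gamma>0$, and we bound $X_j$.

\emph{Step 2: $p\ge-C$ in $\Om^j$.} Suppose that $x\in\Om^j$ and $\lambda+\gamma x_1\le-N<0$ on $B_2(x)$. Then $u$ is subharmonic there, so $u\le CV_0$ on $B_1(x)$. The function $u-N|\cdot-x|^2/4$ is subharmonic in $\Om^j\cap B_1(x)$ and positive at $x$, so $N\le CV_0$. Thus $p\ge-C$ on $\pa\Om^j$. The claim follows because $\Delta p=\omega p$ in $\Om^j$.

\emph{Step 3: large slopes dissipate energy.} Let $s=(|\na u|-L)_+$, with $L$ a large constant. Since $\Delta\na u=\omega\na u-\gamma e_1$ in $\Om^j$,
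$$\Delta(s^3)\ge\frac{3s^2}{|\na u|}|D^2u|^2-3\gamma s^2 .$$
We multiply by $\eta_\delta(u)$, integrate by parts and let $\delta\to0$. By Lemma \ref{lem:point} (iv), \eqref{eq:sigma} and \eqref{eq:diss},
$$3I+\int ps^3\le\int(C\vartheta-L)_+^3\,d\sigma_j+3\gamma\int us^2\le CD_j+C\int(u^3+s^3),$$
where $I=\int us^2|\na u|^{-1}|D^2u|^2$. Next, write $s^3=\na u\cdot b(\na u)$ with $b(\na u)=s^3\na u/|\na u|^2$. Another integration by parts gives, for any $\eta>0$,
$$\int s^3\le C\int\frac{us^2}{|\na u|}|D^2u|\le\eta I+C_\eta\int us\le\eta I+\frac12\int s^3+C'_\eta\int u^{3/2}.$$
Using Step 2 and $\int u^3\le CF$, we conclude that
\begin{equation}\label{eq:ps}
\int p_+s^3\le C(1+F+D_j).
\end{equation}

\emph{Step 4.} Let $m$ be the maximum of $u$ on $\{x_1\ge X_j-1\}$. If $F$ is large, then $\sqrt{2m/F}\le1$, and $p\ge F/2$ on $\{x_1\ge X_j-2\}$. Morrey's inequality in a unit disk and \eqref{eq:ps} then give $Fm^3\le C(F+D_j)$. Since $m\le\eta^{-1}+\eta^2m^3$, we deduce from \eqref{eq:slab} that
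$$X_j-X_{j-1}\le Ch(1+X_j^+)+\frac{hD_j}{2\gamma V_0}.$$
If $F$ is not large, this holds by Step 1. By \eqref{eq:energy}, $\sum_{i\le j}hD_i\le E_0+\gamma V_0X_j$. We sum over the steps and conclude by Gronwall's lemma.
\end{proof}

From now on $T$ is fixed, and constants may depend on $T$, $R$ and the data. In particular $\sum_jhD_j\le C$. We will often rescale $x$, $t$, $u$ and $h$ by the same factor $1/r$. This leaves $q$ and the form of \eqref{eq:H} unchanged, and replaces $\Lambda$ by $r\Lambda$ in the bounds on $\Delta u$, in Lemma \ref{lem:comp} (a), (b), and in Lemma \ref{lem:point} (i).

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}
\subsection{The discrete Harnack inequality}

\begin{lemma}\label{lem:H}
For $j\ge2$ we have $\lambda_j-\lambda_{j-1}\le Ch$, and for all $x,y\in\RR^n$,
\begin{equation}\label{eq:H1}
u_j(y)\ge u_{j-1}(x)-C\big(h+h^{-1/2}|x-y|^{3/2}+(\lambda_{j-1}-\lambda_j)_+\big).
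\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=(\lambda_{j-1}-\lambda_j)_+$ and
$$P(z)=(1+\gamma)(h+h^{-1/2}|z|^{3/2})+\delta\ge\gamma|z|+\delta,\qquad\zeta(x)=1+R^2-|x|^2 .$$
Let $M$ be the maximum over $\bar B_R\times\RR^n$ of
$$\Phi(x,y)=u_{j-1}(x)-u_j(y)-\zeta(x)P(x-y),$$
attained at $(x,y)$. We must show that $M\le Ch$, so we assume $M>0$. Then $x\in\Om^{j-1}$.

If $y\in\Om^j$ or $d_{j-1}(y)<-\beta_1h$, then \eqref{eq:EL} bounds the Laplacian of $\xi\mapsto\Phi(x+\xi,y+\xi)$ from below, near $\xi=0$, by
$$-\delta-\gamma|x-y|+2nP(x-y)>0 .$$
This is impossible at a maximum. Hence $u_j(y)=0$ and $d_{j-1}(y)\ge-\beta_1h$.

Let $\rho=|x-y|$. If $\rho>0$, the function $\zeta(x)(P(x-y)-P(x-\cdot))$ touches $u_j$ from below at $y$, with slope at least $\frac32\sqrt{\rho/h}$. Thus $y\in\pa\Om^j$, and Lemma \ref{lem:point} (iii) gives
$$\tfrac98\rho\le h\beta(y)+d_{j-1}(y)\le\beta_1h+\rho-|d_{j-1}(x)| .$$
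Whether or not $\rho=0$, we have found that $\rho\le8\beta_1h$ and $|d_{j-1}(x)|\le\beta_1h$.

Let $x^*\in\pa\Om^{j-1}$ be nearest to $x$, and let $\vartheta^*=\vartheta_{j-1}(x^*)$. By Lemma \ref{lem:point} (iv),
$$M+\delta\le u_{j-1}(x)\le Ch(1+\vartheta^*).$$
For $K\ge1$, the inequality $\Phi(\cdot,y)\le M$ then gives $u_{j-1}\le Ch(\vartheta^*+K^{3/2})$ on $B_{Kh}(x^*)$. If $q_{j-1}(x^*)\ge40K+\beta_0$, then \eqref{eq:dens} yields
$$cK\vartheta^*\le C(\vartheta^*+K^{3/2}).$$
With $K=2C/c$ we get $\vartheta^*\le C$ in all cases. So $M\le Ch$, which proves \eqref{eq:H1}.

Now suppose that $\lambda_j>\lambda_{j-1}$. By \eqref{eq:H1}, $v=u_j-u_{j-1}+C_1h\ge0$ for some $C_1$. In the set $\{u_{j-1}>C_1h\}\subset\Om^j\cap\Om^{j-1}$ we have $(-\Delta+\omega)v\ge\lambda_j-\lambda_{j-1}$ and $(-\Delta+\omega)(u_{j-1}-C_1h)\le C$. The maximum principle gives
$$(\lambda_j-\lambda_{j-1})(u_{j-1}-C_1h)\le Cv .$$
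We integrate over $B_R$. Since $u_j$ and $u_{j-1}$ have the same volume, we obtain $\lambda_j-\lambda_{j-1}\le Ch$.
\end{proof}

Let $\Theta_j=C(Ct_j-\lambda_j)$, with $C$ large. This sequence is bounded and increasing. Applying \eqref{eq:H1} to equally spaced points on a segment, we get
\begin{equation}\label{eq:H2}
u_j(y)\ge u_i(x)-C\frac{|x-y|^{3/2}}{(t_j-t_i)^{1/2}}-(\Theta_j-\Theta_i),\qquad 1\le i<j .
\end{equation}

\subsection{Limit $h\to0$: the height}
By Helly's theorem and a diagonal argument (also in $T$), there is a subsequence along which $\lambda_h$ converges pointwise, the supports converge, and $u_h$ converges on a dense subset of space-time. Consider any sequence with these properties.

Given $(x,s)$ and $(y,t)$ with $s<t$, we apply \eqref{eq:H2} twice, through a point of the dense set close to their midpoint. We let $h\to0$ and then let this point tend to the midpoint. This proves Proposition \ref{prop:H}.

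Let $t$ be a continuity point of $\lambda$. Fatou's lemma gives $\int u(s)\le V_0\le\int\bar u(s)$ for every $s$. Integrating \eqref{eq:H} with $x=y$ on both sides of $t$, we find $\int u(t)=\int\bar u(t)=V_0$. Hence $u_h(t)\to u(t)$ a.e. and weakly in $H^1$, and the sequence defines a flat flow. Each compact subset of $\Om$ lies in $\{u_h>0\}$ for small $h$, so \eqref{eq:pde} holds.

Let $s<t$ be another continuity point and $\delta=2(\Theta(t)-\Theta(s))$. By \eqref{eq:H}, the compact set $\{\bar u(s)\ge\delta\}$ lies in $\Om_t$, and $u(s)\to u(t)$ in $L^1$ as $s\uparrow t$. So $u(t)$ is a weak $H^1$ limit of the functions $(u(s)-\delta)_+\in H^1_0(\Om_t)$. It follows that $u(t)=u_{\Om_t}$ and that $u(t)$ satisfies \eqref{eq:lambda}. Therefore $\F(u_h(t))\to\F(u(t))$, and the convergence is strong in $H^1$. This proves (ii).

We turn to the initial data. Iterating Lemma \ref{lem:point} (ii), we get $W_t\subset\{d_0\le Ct^{1/3}\}$. Let $(v,\bar\lambda)$ be a weak limit of $(u_1,\lambda_1)$ as $h\to0$. Then $v\in\mathcal A(\Om^0)$ and, by \eqref{eq:EL}, $-\Delta v+\omega v\ge\bar\lambda+\gamma x_1$ in $\Om^0$. Since $v$ and $u_0$ have the same volume, $\bar\lambda\le\lambda_0$, the multiplier of $u_0$. So $\lambda(t)\le\lambda_0+Ct$. For $\phi_t=(u(t)-u_0)_+\in H^1_0(\Om_t)$ we have
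$$\int|\na\phi_t|^2+\omega\phi_t^2=\int(\lambda(t)+\gamma x_1-\omega u_0)\phi_t-\na u_0\cdot\na\phi_t .$$
Weak limits of $\phi_t$ as $t\to0$ belong to $H^1_0(\Om^0)$, so the upper limit of the right-hand side is at most $0$. Hence $\|u(t)-u_0\|_{L^1}=2\|\phi_t\|_{L^1}\to0$. Since $u_0>0$ in $\Om^0$, we also get $|W_t\triangle\Om^0|\to0$.

\subsection{Limit $h\to0$: the wet set}
Let $\chi_h=\chi_{\{u_h>0\}}$. By \eqref{eq:mink}, a translation in $x$ of length at most $M_0h$ changes $\chi_h$ by at most $Ch$ in $L^1(\RR^n\times(0,T))$. A translation by $y$ therefore changes it by at most $C(|y|+h)$. By \eqref{eq:gain}, the step function with values $\chi_{\Om^j_M}$ has bounded variation in time, and by \eqref{eq:mink} it is within $C_Mh$ of $\chi_h$ in $L^1$. So a subsequence of $\chi_h$ converges in $L^1$ to a characteristic function $\chi\in BV$, with $\chi_\Om\le\chi\le\chi_W$.

We may also assume that the following finite measures converge weakly:
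$$\sum_j|q_j-\beta|\chi_{\Om^j\triangle\Om^{j-1}}dx\otimes\delta_{t_j}\to\mu,\qquad\sum_jh\,\sigma_j\otimes\delta_{t_j}\to\sigma=\Delta u+p\chi .$$
The measure $\sigma$ is carried by $\{u=0\}$, and its time marginal is at most $C\,dt$. From \eqref{eq:gain} we get $\pa_t\chi\le\mu/M+C_M\sigma$ for every large $M$. Thus
\begin{equation}\label{eq:ac}
(\pa_t\chi)_+\ll\sigma .
\end{equation}
The next lemma shows that wet regions of small measure dry up.

\begin{lemma}[Clearing out]\label{lem:clear}
For every $N$ there is $\delta>0$ with the following property. If $r\le\delta$, $Q=Q_r(z_0)\subset\RR^n\times(0,T)$ and
$$\Theta(t_0+r)-\Theta(t_0-r)\le Nr,\qquad\mu(Q)\le Nr^n,\qquad\int_Q\chi\le\delta r^{n+1},$$
then $z_0\notin W$.
\end{lemma}

\begin{proof}
We rescale so that $z_0=0$, $r=1$ and $\Lambda\le1$. The function $u$ has a zero in $B_1\times(7/8,1)$, so \eqref{eq:H} gives $\bar u\le C_N$ on $\bar Q_{3/4}$. Hence $\int_{Q_{3/4}}u\le C_N\delta$ and $\sigma(\bar Q_{5/8})\le C_N\delta$.

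Given $M$, for small $h$ there is $t_i\in(-1/2,-1/4)$ with $|\Om^i_M\cap B_1|\le8\delta$. Let $A$ be the union of the sets $\Om^j\cap B_{1/2}$ for $t_i\le t_j\le1/2$. By \eqref{eq:gain},
$$|A|\le8\delta+2N/M+C_{M,N}\delta ,$$
which is as small as we wish if we choose $M$ and then $\delta$. So, given $\rho_0\in(0,1/4)$, the maximal inequality provides a point $x\in B_{\rho_0}\setminus A$ with $|A\cap B_\rho(x)|\le2^{-n-3}|B_\rho|$ for all $\rho$. For the indices $j$ above and $\rho\le1/4$, the mean value inequality gives
$$\sup_{B_{\rho/2}(x)}u_j\le\frac18\sup_{B_\rho(x)}u_j+\rho^2,\qquad\mbox{and so}\qquad\sup_{B_\rho(x)}u_j\le C_N\rho^2 .$$

Suppose that $d_{j-1}(x)\ge\rho$ with $0\le\rho\le2\rho_0$. Then $q_j\ge\beta_0/2$ on the ball of radius $\rho+\beta_0h/2$ around $x$. If $\rho_0$ is small, depending on $N$, Lemma \ref{lem:point} (i) gives $d_j(x)\ge\rho+\beta_0h/2$. We start from $d_i(x)\ge0$ and take $\rho_0\le\beta_0/40$. Then $u_j=0$ in $B_{\rho_0}$ for $|t_j|\le1/8$.
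\end{proof}

The lemma applies at a.e. point of $\{\chi=0\}$. Hence $\chi=\chi_W$ a.e., which proves (i). Passing to the limit in \eqref{eq:energy} completes the proof of (iii). The last assertion of Theorem \ref{thm:ex} is the following lemma.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $Q\subset\RR^n\times(0,T)$ be a closed cylinder and $\psi\in C^2(Q)$, with $\na\psi\ne0$. Set $v=\frac12|\na\psi|^2-\beta$.
\begin{itemize}
\item[(a)] If $\Delta\psi>\Lambda$ and $\psi_t<v|\na\psi|$ in $Q$, and $\psi<u$ on $\pa Q$, then $\psi\le u$ in $Q$.
\item[(b)] If $\Delta\psi<-\Lambda$ and $\psi_t>v|\na\psi|$ in $Q$, and $\bar u<\psi$ on $W\cap\pa Q$, then $\bar u\le\psi$ on $W\cap Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\psi_j=\psi(\cdot,t_j)$. For small $h$, the inequality $\psi_j\le u_j$ holds in a fixed neighborhood of $\pa Q$. We extend it to $Q$ by induction on $j$. Let $u_j(x)=0<\psi_j(x)$ and $v=v(x,t_j)$. For $|y-x|\le h|v|$, Taylor's formula gives
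$$\psi_{j-1}(y)>\na\psi_j(x)\cdot(y-x)-hv|\na\psi_j(x)| .$$
If $v\ge0$, some such $y$ lies in $\Om^{j-1}$. If $v<0$, all of them do. In both cases $d_{j-1}(x)\le hv$, so $q_j(x)\le\frac12|\na\psi_j(x)|^2$ and Lemma \ref{lem:comp} (a) applies.

(b) We prove $u_j\le(\psi_j)_+$ in the same way. If $\psi_j(x)\le0<u_j(x)$, the displayed inequality is reversed. It gives $d_{j-1}(x)\ge hv$, and Lemma \ref{lem:comp} (b) applies.
\end{proof}

\section{Flat contact lines}\label{sec:flat}
A merger far from a point makes the slope at this point jump. We therefore compare the drop with planar fronts whose slope depends on time in an arbitrary way, and we work with the scheme itself. Fix $K\ge2$ and let $\tau=(2K^2+4\beta_1)^{-1}$.

\begin{definition}
A point $\bar x\in\pa\Om^k$ is $\eps$-flat at scale $r$ if there are a unit vector $e$ and numbers $a_j>0$ and $b_j$, with $b_j-b_{j-1}=h(\frac12a_j^2-\beta(\bar x))$, such that
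$$a_j\big((x-\bar x)\cdot e+b_j-\eps r\big)_+\le u_j(x)\le a_j\big((x-\bar x)\cdot e+b_j+\eps r\big)_+$$
for $x\in B_r(\bar x)$ and $t_k-\tau r\le t_j\le t_k$.
\end{definition}

\begin{proposition}\label{prop:flat}
There are $\rho,\eps_0\in(0,1)$ and $C$, depending only on $n$, $K$ and $\beta_1$, with the following property. Let $\bar x$ be $\eps$-flat at scale $r$, with $a_j\in[1/K,K]$ and
$$\eps\le\eps_0,\qquad r(\Lambda+{\rm Lip}\,\beta)\le\eps^2,\qquad h\le\eps r .$$
Then $\bar x$ is $\eps\rho^{1/2}$-flat at scale $\rho r$, with parameters satisfying $|e'-e|+|a_j'-a_j|\le C\eps$.
\end{proposition}

\begin{proof}
We normalize $r=1$, $\bar x=0$, $t_k=0$ and $e=e_n$. It suffices to show that any sequence of such configurations with $\eps\to0$ has a subsequence along which the conclusion holds, with universal $\rho$ and $C$.

We have $|b_j|\le1/4+\eps$. At step $j$ we use the coordinates $y=x+b_je_n\in B_{1/2}$. Let $A_j$ be the closure of $\Om^j$ in these coordinates, and define
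$$w_j=\frac{u_j/a_j-y_n}\eps\quad\mbox{on }A_j .$$
Then $\{y_n\ge\eps\}\subset A_j\subset\{y_n\ge-\eps\}$, $|w_j|\le1$, and $|\Delta w_j|\le K\eps$ where $u_j>0$. We say that $w_j\ge\vphi_j-o(1)$ \emph{near} a set $S$ if $\liminf(w_j-\vphi_j)(y)\ge0$ whenever $y\in A_j$ and $\dist(y,S)\to0$, uniformly in the indices considered.

\medskip
\emph{Step 1: comparison with the linearized problem.} Consider a box $P=\{|y'-y_0'|_\infty\le\ell,\ 0\le y_n\le\ell\}\Subset B_{1/2}$, and let $\pa'P$ be the union of its top and lateral faces. Let $\vphi_j$, $i\le j\le i'$, be bounded in $C^3$ in a fixed neighborhood of $P$, with
\begin{equation}\label{eq:lin}
\Delta\vphi_j\ge0\ \mbox{ in }P,\qquad\frac{\vphi_j-\vphi_{j-1}}h\le a_j^2\pa_n\vphi_j+o(1)\ \mbox{ on }P\cap\{y_n=0\}.
\end{equation}
We claim that if $w_j\ge\vphi_j-o(1)$ near $\pa'P$ for all $j$, and near $P$ for $j=i$, then this holds near $P$ for all $j$. The same is true with all inequalities reversed.

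Fix $\eta>0$ and replace $\vphi_j$ by $\vphi_j-\eta(3+t_j-y_n^2)$, so that all the assumptions hold with a margin $\eta/2$. Let $g_j=\vphi_j(\cdot,0)$ and
$$\psi_j=a_j\big(y_n+\eps\vphi_j(y',y_n+\eps g_j(y'))\big).$$
This function is increasing in $y_n$, and has the sign of $Z_j(x)=x_n+b_j+\eps g_j(x')$. For small $\eps$ we have $\psi_j\le u_j$ in a fixed neighborhood of $\pa'P$, and of $P$ if $j=i$. On $A_j$ this is the assumption. At a point outside $A_j$ it follows by moving up to $\pa A_j$, unless $y_n<-C\eps$, where $\psi_j<0$.

We prove by induction that $\psi_j\le u_j$ in a fixed neighborhood of $P$. The set $\{\psi_j>u_j\}$ lies within $C\eps$ of $P$ and away from $\pa'P$, and on it $\Delta\psi_j\ge c\eps\eta>\Lambda$. Let $u_j(x)=0<\psi_j(x)$, so that $|y_n|\le C\eps$. Set
$$v=\tfrac12a_j^2-\beta(0)+\eps\big(a_j^2\pa_n\vphi_j(y',0)-\eta/2\big).$$
By \eqref{eq:lin}, $Z_{j-1}(x)\ge Z_j(x)-hv>-hv$. Near $x$ we have $\{Z_{j-1}>0\}\subset\Om^{j-1}$, $\pa_nZ_{j-1}=1$ and $|\na Z_{j-1}|\le1+C\eps^2$. Therefore $d_{j-1}(x)\le h(v+C\eps^2)$. On the other hand,
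$$\tfrac12|\na\psi_j(x)|^2=\tfrac12a_j^2+\eps a_j^2\pa_n\vphi_j(y',0)+O(\eps^2)=\beta(x)+v+\eps\eta/2+O(\eps^2).$$
So $q_j(x)\le\frac12|\na\psi_j(x)|^2$, and Lemma \ref{lem:comp} (a) closes the induction. We conclude by letting $\eta\to0$. For the reversed inequalities we change the sign of $\eta$ and prove $u_j\le(\psi_j)_+$. At a point where $\psi_j\le0<u_j$ we get $d_{j-1}\ge h(v-C\eps^2)$, and Lemma \ref{lem:comp} (b) applies.

\medskip
\emph{Step 2: decay of oscillation.} For $y_0=(y_0',0)$ with $|y_0'|\le1/4$, $t_l\in[-\tau/2,0]$ and small $\ell$, consider the oscillation of $w_j(y)$ over
$$y\in A_j,\qquad|y-y_0|_\infty\le\ell,\qquad t_l-\ell\le t_j\le t_l .$$
Let $\Xi(\ell)$ be the upper limit, as $\eps\to0$, of its supremum over $y_0$ and $t_l$. We claim that $\Xi(\ell/2)\le(1-c)\,\Xi(2\ell)$.

Write $\Xi=\Xi(2\ell)$. On a cylinder of size $2\ell$ we have $m\le w_j\le m+\Xi+o(1)$ for some $m$. Suppose that $w_j(y_0+\ell e_n)\ge m+\Xi/2$ for at least half of the indices with $t_l-2\ell+h\le t_j\le t_l-\ell$; the other case is symmetric. Set $\iota_j=1$ for these indices and $\iota_j=0$ for all others. By Harnack's inequality, $w_j\ge m+c\,\Xi\iota_j-o(1)$ on the top face of $P$. With $\nu=\pi\sqrt{n-1}/(2\ell)$, let
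$$\vphi_j=m+c\,\Xi\,\frac{m_j\sinh\nu(\ell-y_n)+\iota_j\sinh\nu y_n}{\sinh\nu\ell}\prod_{i<n}\cos\frac{\pi(y_i-y_{0,i})}{2\ell}.$$
Here $m_j$ vanishes at the first index, and
$$m_j-m_{j-1}=ha_j^2\nu\,\frac{\iota_j-m_j\cosh\nu\ell}{\sinh\nu\ell}.$$
Then \eqref{eq:lin} holds with equality. Moreover $0\le m_j\le1$, and $m_j\ge c$ for $t_l-\ell\le t_j\le t_l$. Step 1 gives $w_j\ge m+c'\Xi-o(1)$ on the cylinder of size $\ell/2$, which proves the claim.

Thus $\Xi(\ell)\le C\ell^a$ for some $a\in(0,1)$. By the Arzel\`a--Ascoli argument, along a subsequence there is a function $g$, bounded in $C^a$, such that
$$|w_j(y)-g(y',t_j)|\le C|y_n|^a+o(1)\qquad\mbox{for }y\in A_j\cap B_{1/4},\ t_j\in[-\tau/2,0].$$

\emph{Step 3: the limit equation.} Let $\zeta(y')$ be a cutoff equal to $1$ for $|y'|\le1/5$ and supported in $|y'|<1/4$. Let $G(\cdot,t)$ be the Poisson extension of $\zeta g(\cdot,t)$, extended evenly in $y_n$. Any limit of functions $w_j-G(\cdot,t_j)$ is harmonic in $B_{1/5}^+$ and vanishes on $\{y_n=0\}$. So there are harmonic functions $H_j$ in $B_{1/5}$, odd in $y_n$ and bounded by $2$, such that, uniformly in $j$,
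\begin{equation}\label{eq:dec}
w_j=G(\cdot,t_j)+H_j+o(1)\quad\mbox{on }A_j\cap B_{1/6}.
\end{equation}
Define $s_j$ and $S_j(y')$, both vanishing at time $0$, by
$$s_j-s_{j-1}=ha_j^2,\qquad S_j-S_{j-1}=ha_j^2\,\pa_nH_j(y',0).$$
Along a subsequence they converge uniformly to $s(t)$ and $S(y',t)$, where $K^{-2}\le s'\le K^2$ and $\pa_tS$ has bounded $y'$-derivatives of every order. We claim that
\begin{equation}\label{eq:frac}
\pa_tg+s'(t)(-\Delta')^{1/2}(\zeta g)=\pa_tS\qquad\mbox{for }|y'|<1/8,\ -\tau/2<t<0,
\end{equation}
in the sense of distributions.

Fix $t<t+\delta\le0$, $0<\delta'<\delta$, and a box $P\Subset B_{1/6}$ of universal size $\ell$ with $|y_0'|\le1/8$. Let $t_i\to t$. For $t_i\le t_j\le t+\delta$, set
\begin{align*}
\vphi_j(y)&=G\big(y+(\delta'+s_j-s_i)e_n,t\big)+H_j(y)+S_j(y')-S_i(y'),\\
\Pi_j(y)&=|y'-y_0'|^2+ny_n(2\ell-y_n)+2n\ell K^2(t_j-t_i).
\end{align*}
The functions $\vphi_j$ satisfy the boundary relation in \eqref{eq:lin} with equality, and $|\Delta\vphi_j|\le C\delta$. By \eqref{eq:dec}, $|w_j-\vphi_j|\le C\delta^a+o(1)$ near $P$, with $\delta'$ in place of $\delta$ when $j=i$. The functions $\Pi_j$ satisfy the reversed boundary inequality and $\Delta\Pi_j=-2$. They are nonnegative on $P$ and at least $\ell^2$ on $\pa'P$. We may thus apply Step 1 to $\vphi_j\pm C(\delta^a\Pi_j+\delta'^a)$. Evaluating at $y_0$ and letting $\eps\to0$, then $\delta'\to0$, we obtain
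$$g(y_0',t+\delta)=G\big(y_0',s(t+\delta)-s(t),t\big)+S(y_0',t+\delta)-S(y_0',t)+O(\delta^{1+a}).$$
We multiply by a test function of $y_0'$, move the Poisson kernel onto it, and sum over a fine partition in time. This gives \eqref{eq:frac}.

Equation \eqref{eq:frac} reads $\pa_tG=s'\pa_nG+\pa_tS$ on $\{y_n=0\}$. We apply Lemma \ref{lem:schauder} to the mollifications of $G$ in $y'$ and to their tangential derivatives. It follows that $G(\cdot,t)$ is bounded in $C^3(\bar B_c^+)$ for $t\in[-\tau/4,0]$, by a universal constant. By \eqref{eq:frac}, $\na'g(0,t)$ is then Lipschitz in $t$.

\medskip
\emph{Step 4: conclusion.} Let $\xi=\na'g(0,0)$ and $c_j=\pa_nG(0,t_j)+\pa_nH_j(0)$. For $|y|\le3\rho$ and $t_j\ge-\tau\rho$, formulas \eqref{eq:dec} and \eqref{eq:frac} give
\begin{gather*}
w_j(y)=g(0,t_j)+\xi\cdot y'+c_jy_n+O(\rho^2)+o(1),\\
g(0,0)-g(0,t_j)=\sum_{t_j<t_i\le0}ha_i^2c_i+o(1).
\end{gather*}
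Let $a_j'=a_j(1+\eps c_j)$ and $e'=(\eps\xi,1)/|(\eps\xi,1)|$. Define $b_j'$ by $b_k'=b_k+\eps g(0,0)$ and $b'_j-b'_{j-1}=h(\frac12a_j'^2-\beta(0))$. Then $b_j'=b_j+\eps g(0,t_j)+o(\eps)$, and so
$$|u_j/a_j'-x\cdot e'-b_j'|\le C\eps\rho^2+o(\eps)\le\eps\rho^{3/2}\quad\mbox{on }\overline{\Om^j}\cap B_{2\rho},$$
if $\rho$ is a small universal constant. At points outside $\overline{\Om^j}$, the required lower bound follows by moving up to $\pa\Om^j$.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}
We use the following standard facts \cite{AFP} about a set $W\subset\RR^{n+1}$ of finite perimeter and a finite measure.
\begin{itemize}
\item At $\HH^n$-a.e. point outside the reduced boundary $\pa^*W$, the density of $W$ is $0$ or $1$. At points of $\pa^*W$, the blow-ups of $W$ converge in measure to a half-space.
\item The measure has finite upper $n$-density $\HH^n$-a.e. At $\HH^n$-a.e. point of $\pa^*W$, its blow-ups converge to $c\,\HH^n$ on the tangent plane, where $c$ is its Radon--Nikodym derivative with respect to $\HH^n|_{\pa^*W}$.
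\item Almost every time slice of an $\HH^n$-null set is $\HH^{n-1}$-null. If $(\nu_x,\nu_t)$ is the unit normal, then $\HH^{n-1}|_{(\pa^*W)_t}\,dt=|\nu_x|\,\HH^n|_{\pa^*W}$.
\end{itemize}
We call $t_0$ \emph{good} if $\Theta$ is differentiable at $t_0$; almost every time is good. By Lemma \ref{lem:clear}, $\HH^n$-a.e. point of $\Gamma$ at a good time belongs to $\pa^*W$. This proves that $\int_0^T\HH^{n-1}(\Gamma_t)dt<\infty$.

It also shows that we need only consider points $z_0\in\pa^*W$ at good times, where $\nu_x\ne0$ and where $\mu$ and $\sigma$ have blow-ups as above. Let $W_r$, $u_r$, $\bar u_r$ and $\sigma_r$ denote the rescaled objects. Then $W_r\to\{\xi\ge0\}$ in measure, where $\xi=x\cdot e+Vt$, and $\sigma_r\to\theta\,\delta(\xi)$ for some $\theta\ge0$. Since $t_0$ is good, \eqref{eq:H} gives, locally uniformly,
\begin{equation}\label{eq:Hr}
u_r(y,t)\ge\bar u_r(x,s)-C\frac{|x-y|^{3/2}}{(t-s)^{1/2}}-C(t-s)-o(1),\qquad s<t .
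\end{equation}

\subsection{The blow-up is a planar front}
The set $\{\xi<0\}$ contains points with arbitrarily large $t$, near which $u_r$ has zeros. By \eqref{eq:Hr}, $\bar u_r$ is therefore locally bounded as $r\to0$. Any weak limit of $u_r$ vanishes on $\{\xi<0\}$ and has spatial Laplacian $\theta\,\delta(\xi)$, so it equals $\theta\xi_+$.

Averaging \eqref{eq:Hr} over $(y,t)\in B_\delta(x)\times(s+\delta,s+2\delta)$ gives $\bar u_r\le\theta\xi_++C\delta+o(1)$. Averaging over $(x,s)$ gives the corresponding lower bound for $u_r$. Hence both $u_r$ and $\bar u_r$ converge to $\theta\xi_+$ locally uniformly. By Lemma \ref{lem:clear}, any compact subset of $\{\xi<0\}$ is disjoint from $W_r$ for small $r$. This proves \eqref{eq:blowup}.

Suppose that $V>\frac12\theta^2-\beta(x_0)$. Choose $\theta'>\theta$ satisfying the same inequality, and let
$$\psi=\theta'\xi-\xi^2+\frac{|x|^2+t^2}{2n}-\delta .$$
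If $\varrho$ is small and $0<\delta<\varrho^2/2n$, Lemma \ref{lem:barrier} (b) applies to $\bar u_r$ in $\bar Q_\varrho$ for small $r$. It gives $\bar u_r(0)\le-\delta$, which is absurd.

Suppose that $\theta>0$ and $V<\frac12\theta^2-\beta(x_0)$. Choose $\theta'\in(0,\theta)$ close to $\theta$, and apply Lemma \ref{lem:barrier} (a) to $\theta'\xi+\xi^2-\frac1{2n}(|x|^2+t^2)+\delta$. We get $u_r(0)\ge\delta$, which contradicts \eqref{eq:blowup}. The velocity relations in (a) and (b) follow.

\subsection{Points with $\theta>0$ are regular}
Let $e=e_n$. Fix $K$ with $\theta\in[2/K,K/2]$, then $\eps$ small, and then $r$ small. By the previous subsection, for all small $h$, every $\bar x\in\pa\Om^k$ with $(\bar x,t_k)\in Q_r(z_0)$ is $\eps$-flat at scale $r$, with $a_j=\theta$. The assumptions of Proposition \ref{prop:flat} persist under iteration down to the scale $\sqrt h$. So for every $s\in[\sqrt h,r]$,
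\begin{equation}\label{eq:iter}
\bar x\mbox{ is }C\eps(s/r)^{1/2}\mbox{-flat at scale }s,
\end{equation}
with direction and slopes within $C\eps$ of $e_n$ and $\theta$.

Let $x\in\pa\Om^j$ and $\bar x\in\pa\Om^k$, $j\le k$, be two such points in $Q_{\tau r/4}(z_0)$. Taking $s=\max\{2|x-\bar x|,(t_k-t_j)/\tau,\sqrt h\}$ in \eqref{eq:iter}, we find
$$|x_n-\bar x_n|\le|x'-\bar x'|+C(t_k-t_j)+\sqrt h .$$
Hence, near $z_0$, the discrete contact lines converge to a Lipschitz graph and $W=\{x_n\ge g(x',t)\}$. By \eqref{eq:iter}, $u_k\ge\frac\theta2|d_k|$ wherever $d_k\le-\sqrt h$. So $\Om=\{x_n>g\}$.

Let $t$ be a continuity point of $\lambda$, and let $h\to0$ in \eqref{eq:iter}. In every small ball of radius $s$ centered on $\Gamma_t$, the function $u(\cdot,t)$ is within $Cs^{3/2}$ of the positive part of an affine function, and $\Gamma_t$ is within $Cs^{3/2}$ of its zero set. The gradient of this affine function is within $C\eps$ of $\theta e_n$. Together with interior estimates, this gives the $C^{1,1/2}$ bounds and $\pa_nu\ge c$. Equation \eqref{eq:graph} is the relation $V=\frac12\theta^2-\beta$, which we have proved at a.e. point of the graph. Thus $z_0$ is regular.

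Assume now that $\beta\in C^\infty$, and define $v(y,t)$ for $y_n\ge0$ by $u(y',v(y,t),t)=y_n$. With $L(\xi)=(1+|\xi'|^2)/(2\xi_n)$, and $e_*$ the downhill direction, we have
$$\dv\,DL(\na v)=\lambda+\gamma e_*\cdot(y',v)-\omega y_n\quad\mbox{for }y_n>0,$$
$$\pa_tv=\sqrt{1+|\na'v|^2}\Big(\beta(y',v)-\frac{1+|\na'v|^2}{2(\pa_nv)^2}\Big)\quad\mbox{for }y_n=0 .$$
The function $L$ is locally uniformly convex in $\{\xi_n>0\}$, and the last right-hand side has a positive derivative with respect to $\pa_nv$. If $v\in L^\infty_tC^{m,1/2}_y$, the tangential difference quotients of its tangential derivatives of order $m-1$ therefore satisfy the assumptions of Lemma \ref{lem:schauder}, with uniform bounds. The normal derivatives are recovered from the equation, and so $v\in L^\infty_tC^{m+1,1/2}_y$ locally. By induction this holds for all $m$. The boundary equation gives the Lipschitz bounds in time.

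\subsection{The wet set does not advance by jumps}
On $\pa^*W\cap\{\nu_x\ne0\}$ we have $\pa_t\chi_W=V\,\HH^{n-1}|_{\Gamma_t}dt$. To prove \eqref{eq:BV}, it remains to show that the set $S$ of points of $\pa^*W$ where $W_r\to\{t\ge0\}$ is $\HH^n$-null. By \eqref{eq:ac}, $\HH^n|_S\ll\sigma$. Since the time marginal of $\sigma$ is absolutely continuous, a.e. point of $S$ lies at a good time, and \eqref{eq:Hr} holds there.

At such a point, fix $\delta\in(0,1)$. Let $t^*$ be the supremum of the times in $(-\delta,\delta)$ at which $u_r$ has a zero in $B_1$, with $t^*=-\delta$ if there is none. The measure $\sigma_r$ vanishes on $B_1\times[t^*,\delta)$. For $-\delta<t<t^*$, \eqref{eq:Hr} gives $u_r\le C(t^*-t)^{-1/2}$ on $B_2$. Testing $\sigma_r=\Delta u_r+O(r)$ with a cutoff in $x$, we obtain
$$\sigma_r\big(B_1\times(-\delta,\delta)\big)\le C\sqrt\delta .$$
The limit of $\sigma_r$ is carried by $\{t=0\}$, so it is zero. Hence $\sigma$ and $\HH^n|_S$ are mutually singular, and $\HH^n(S)=0$. \qed

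\section{Classical solutions: Proof of Theorem \ref{thm:ws}}\label{sec:ws}
Let $\tilde d_j$ be the signed distance to $\tilde\Om_{t_j}$. For small $\delta$ and $l$, let $v^{\delta,l}$ solve the linear equation in \eqref{eq:pde} in $\{\tilde d_j<\delta\}$, with zero boundary values and multiplier $\tilde\lambda(t_j)+l$. This function is positive. Its boundary slope differs by $O(|\delta|+|l|)$ from $|\na\tilde u|$ at the nearest point of $\pa\tilde\Om_{t_j}$. There is also a constant $K$ such that $\int v^{\delta,-K\delta}<V_0<\int v^{-\delta,K\delta}$ for small $\delta>0$.

Let $\delta_j$ be the least $\delta\ge0$ such that $\{\tilde d_j<-\delta\}\subset\Om^j\subset\{\tilde d_j<\delta\}$. We have $\delta_0=0$, and we assume by induction that $\delta_{j-1}\le\sqrt h$.

We first check that $\delta_j$ is small. By Lemma \ref{lem:point} (ii), $\Om^j\subset\{\tilde d_j<\delta\}$ with $\delta=Ch^{1/3}$. The maximum principle and the volume constraint give $\lambda_j\ge\tilde\lambda(t_j)-K\delta$. By \eqref{eq:EL}, $u_j$ is a supersolution in $\{\tilde d_j<-\delta\}$, so $u_j\ge v^{-\delta,-K\delta}>0$ there. Thus $\delta_j\le Ch^{1/3}$.

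The same comparisons now give $|\lambda_j-\tilde\lambda(t_j)|\le K\delta_j$ and
$$v^{-\delta_j,-K\delta_j}\le u_j\le v^{\delta_j,K\delta_j}.$$
If $\delta_j>0$, there is $x\in\pa\Om^j$ with $\tilde d_j(x)=\pm\delta_j$. Let $\tilde V$ be the velocity of the smooth solution at the nearest point. Lemma \ref{lem:point} (iii) gives
$$\pm\big(d_{j-1}(x)-h\tilde V\big)\le Ch\delta_j .$$
On the other hand, $|d_{j-1}(x)-\tilde d_{j-1}(x)|\le\delta_{j-1}$ and $\tilde d_{j-1}(x)=\pm\delta_j+h\tilde V+O(h^2)$. Hence
$$\delta_j\le\delta_{j-1}+Ch(\delta_j+h).$$
Gronwall's lemma gives $\delta_j\le Ch$, which closes the induction and proves the theorem. \qed

\appendix
\section{A Schauder estimate with measurable time dependence}
We write $\|\cdot\|_{m,a}$ for the norm of $L^\infty_tC^{m,a}_y$, where $0<a<1$.

\begin{lemma}\label{lem:schauder}
Let $w$ be defined on $B_1^+\times(-1,0)$, with $\|w\|_{1,a}<\infty$ and
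$$\dv(A\na w)=\dv\,G+f\ \mbox{ in }B_1^+,\qquad\pa_tw=b\cdot\na w+k\ \mbox{ on }\{y_n=0\}.$$
Assume that $A$ is symmetric and uniformly elliptic, $b_n\ge c>0$, and $\|A\|_{0,a}+\|b\|_{0,a}\le C$. Then, on $B_\varrho^+\times(-\varrho,0)$ with $\varrho<1$,
$$\|w\|_{1,a}\le C_\varrho\big(\|w\|_{L^\infty}+\|f\|_{L^\infty}+\|G\|_{0,a}+\|k\|_{0,a}\big),$$
where the norms on the right are taken on the whole cylinder.
\end{lemma}

\begin{proof}
Assume first that $A$ and $b$ depend only on $t$, and that $w$ and the data vanish near $|y|=1$ and near $t=-1$. At each time, subtract from $w$ the solution of the elliptic equation in the half-space with zero boundary values. Its gradient is controlled in $C^a$ by the elliptic Schauder estimates. The remainder is $A(t)$-harmonic, so the trace $g$ of $w$ satisfies
$$\pa_t\hat g+m(t,\xi)\hat g=\hat k_1,\qquad\|k_1\|_{0,a}\le C\big(\|f\|_{L^\infty}+\|G\|_{0,a}+\|k\|_{0,a}\big).$$
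The symbol $m$ is smooth and homogeneous of degree one in $\xi\neq0$, with ${\rm Re}\,m\ge c|\xi|$, uniformly in $t$. Cut off to $|\xi|\sim2^l$, the multiplier $\exp(-\int_s^tm)$ has a kernel of $L^1$ norm at most $Ce^{-c2^l(t-s)}$. By Duhamel's formula, the $l$-th Littlewood--Paley block of $g$ is bounded by $C2^{-l(1+a)}\|k_1\|_{0,a}$. This controls $\|g\|_{1,a}$, and then $\|w\|_{1,a}$.

In general, we multiply $w$ by a cutoff in time and by a cutoff on a ball of radius $\delta$, and we freeze $A(\cdot,t)$ and $b(\cdot,t)$ at the center of the ball. The new terms in the data are bounded by $C\delta^a\|w\|_{1,a}+C_\delta\|w\|_{L^\infty_tC^1_y}$. They are absorbed by interpolation and the usual iteration over nested cylinders.
\end{proof}

\end{document}
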